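# Closed embedded surfaces of every genus with prescribed mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yau asked for conditions on a function $H$ on $\mathbb R^3$ ensuring that it is the mean curvature of a closed surface of prescribed genus. We give two such conditions, valid for every positive genus and requiring no symmetry. If $H$ tends to a positive constant from below like $|x|^{-\gamma}$, there are infinitely many embedded surfaces of each positive genus. This settles the problem of Caldiroli and Musso on embedded tori. If $h$ has a nondegenerate critical point of Morse index at most one, each positive genus occurs for $h+\Lambda$ once the constant $\Lambda$ is large. Neither the sign condition nor the index condition can be dropped.

## 1. Introduction

Problem 59 in Yau's list [19] asks for reasonable conditions on $H:\mathbb R^3\to\mathbb R$ under which there is a closed surface of prescribed genus with mean curvature $H$. By an *$H$-surface* we mean a closed, connected, **embedded** surface whose mean curvature $\mathcal H$ equals $H(x)$ at each of its points $x$. The unit sphere has $\mathcal H=1$. For constant $H$, the only $H$-surfaces are round spheres [1].

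### Previous results

Genus zero has a large literature; see [17, 7, 4]. Min-max theory gives almost embedded solutions for certain asymptotically constant $H$, without control of the topology [15]. In positive genus, the existence results I know concern special symmetric functions, notably the centrifugal potential of a rotating drop (Gulliver [11], Kapouleas [13]). Butscher [2] glued straight chains of spheres for axially symmetric $H$.

Caldiroli and Musso [8] stated that a radial function $H=1-A|x|^{-\gamma}+\cdots$, with $A>0$ and $0<\gamma<2$, admits infinitely many embedded tori. They suspected that the symmetry could be removed. Their proof turned out to be incorrect. Caldiroli, Iacopetti and Musso [6] then proved that there are no solutions in certain small neighbourhoods of bent Delaunay surfaces, and suggested that Alexandrov's theorem has some rigidity in this class. Caldiroli, Cora and Iacopetti [5] constructed annuli as a step towards the tori, and recorded that no correct proof was available.

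### New results

**Theorem A.** *Let $H\in C^2(\mathbb R^3)$ satisfy, as $|x|\to\infty$,*
$$H(x)=H_\infty-\frac{A(x/|x|)}{|x|^{\gamma}}+H_1(x),\qquad |D^jH_1(x)|=o(|x|^{-\gamma-j})\quad(j=0,1,2),$$
*where $H_\infty>0$, $\gamma>0$, and $A\in C^\infty(S^2)$ is positive. Assume one of the following.*

*(i) $A$ is constant, or more generally $\|A/A_0-1\|_{C^2}\le c(\gamma)$ for a constant $A_0$.*

*(ii) $\gamma=1$ and the metric $A^2g_{S^2}$ has a nondegenerate simple closed geodesic. This holds for an open dense set of positive $A$.*

*Then for every $g\ge1$ there are infinitely many $H$-surfaces of genus $g$, with areas tending to infinity. If $H$ is radial and $g=1$, the hypothesis on $D^2H_1$ is unnecessary.*

The hypotheses of [8] imply ours for $j=0,1$, by interpolation. So the tori sought in [8] exist, and they exist for every $\gamma>0$. This does not conflict with [6], which concerns only small neighbourhoods of one ansatz.

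**Theorem B.** *Let $h$ be a $C^2$ function with a nondegenerate critical point $x_0$ of Morse index $0$ or $1$. There is $c>0$ such that, for all large $\Lambda$, there are $(h+\Lambda)$-surfaces of every genus $1\le g\le c\Lambda$. If $h(x_0)>0$, there are also $\Lambda h$-surfaces of every genus $1\le g\le\sqrt\Lambda$.*

Theorem A fails for $A<0$, and Theorem B fails for index $2$ or $3$ (Section 6.4).

Both theorems come from one principle. Write $\hat P=P/|P|$. Let $U\subset\mathbb R^3$ be bounded and open, and let $\Phi\in C^\infty(\overline U)$. A *closed catenary* is a $2\pi$-periodic solution $z=(x,P)$, with $x\in U$ and $P\ne0$, of
$$\mathcal C(z):=\big(x'-\hat P,\ P'+\nabla\Phi(x)\big)=0. \tag{1.1}$$
It is a closed chain with tension $P$, in equilibrium under the force $\nabla\Phi$.

A *regular family* is a nonempty compact smooth manifold $\mathcal Z$, without boundary, of closed catenaries $\zeta=(x_\zeta,P_\zeta)$ such that:

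- $\mathcal Z$ is invariant under shifts of the parameter;
- each $x_\zeta$ is a simple closed curve along which $\nabla\Phi\neq0$;
- the periodic solutions of the linearization of (1.1) at $\zeta$ form exactly $T_\zeta\mathcal Z$.

**Theorem C.** *Let $\Phi$ have a regular family and let $\beta>0$. There is $\delta>0$ with the following property. Suppose that $n\ge1/\delta$ is an integer, $R=n/\pi$, $0<\varepsilon\le n^{-\beta}$, and*
$$H(Rx)=1+\varepsilon K(x)\ \text{ on }U,\qquad \|K-\Phi\|_{C^2(U)}\le\delta .$$
*Then $RU$ contains an $H$-surface of every genus $1\le g\le\delta n$. It consists of $n+3(g-1)$ nearly unit spheres joined by small necks.*

### Method

We string $n$ spheres along a catenary and hang $g-1$ *festoons* from them, each made of three spheres. The necks of the festoons are about $n$ times thinner than the others. Section 2 therefore gives a linear theory that is uniform in the number of spheres and in the ratios of the neck sizes. Sections 3 and 4 reduce the problem to $\mathcal Z$. Section 5 solves the reduced problem variationally.

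Gluing spheres subject to a balancing condition is due to Kapouleas [12, 13], and the flux is that of [14]. Weighted spaces of the kind used here appear in [16, 3, 2]. Using $n$ as the large parameter comes from Wei and Yan [18]. Removing symmetry through a continuum limit and a last variational step was done for the Schrödinger equation by del Pino, Wei and Yao [9].

## 2. Beads and necks

Fix $\mu\in(1,2)$ and $\rho=1/20$. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,\rho]$ and $0$ on $[2\rho,\infty)$. Constants in this section depend only on $\mu$.

### 2.1 The model surface

For small $\tau>0$ let $a$ be the small root of $a(1-a)=\tau$. The neck of Delaunay's unduloid is
$$D_\tau(t,\theta)=\Big(r\cos\theta,\ r\sin\theta,\ \int_0^t\frac{\tau+r^2}{\sqrt{(1-a)^2-r^2}}\,dt\Big),\qquad r=a\cosh t\le\tfrac14 .$$
Its principal curvatures are $1\pm\tau/r^2$, and its metric is $r^2\big(((1-a)^2-r^2)^{-1}dt^2+d\theta^2\big)$. Its two halves are graphs $\pm f_\tau(r)$, with $f_\tau'=(\tau+r^2)/\sqrt{r^2-(\tau+r^2)^2}$. Put $f_0=1-\sqrt{1-r^2}$. These formulas give the following estimates.

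- **(N1)** All derivatives of $D_\tau$ in $t,\theta,\log\tau$ are $O(r)$.
- **(N2)** On $[\rho/2,4\rho]$, $f_\tau-f_0$ and its derivatives in $r,\log\tau$ are $O(\tau|\log\tau|)$.
- **(N3)** $f_\tau\ge c(\tau+r^2)$ where $|t|\ge1$.

A *network* is a finite connected simple graph with a vector $F_e=\tau_e\nu_e$ on each oriented edge $e$, where $|\nu_e|=1$ and $\tau_e>0$ is small. We require $F_{\bar e}=-F_e$ for the reversed edge $\bar e$. The directions of distinct edges leaving a vertex must make angles of at least one radian.

The *bead* $S_v$ of a vertex $v$ is the unit sphere centred at $0$, modified for each edge $e$ leaving $v$. Let $r$ be the distance to the axis $\mathbb R\nu_e$. Replace the cap $r\le2\rho$ about $\nu_e$ by the graph of
$$1-f_0-\chi\,(f_{\tau_e}-f_0),\qquad a_e\le r\le2\rho .$$
The boundary circle $r=a_e$ is the *waist*. It is centred at $\nu_e$.

If $e$ runs from $v$ to $v'$, then $S_v$ and $S_{v'}+2\nu_e$ join smoothly. Identifying the waists gives an abstract closed surface $S=S(F)$, with a metric, an outward normal $N$ and a Jacobi operator $L=\Delta+|\mathrm{II}|^2$. Its genus is the first Betti number of the graph. Its mean curvature $\mathcal H_S$ equals $1$ outside the annuli $\rho\le r\le2\rho$, where (N2) controls the error.

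The regions $r\le4\rho$ are the *necks*. Set $r=4\rho$ outside them. Cover $S$ by overlapping charts: unit squares in $(t,\theta)$ on the necks, and discs of fixed size elsewhere. Taking suprema over the charts, define
$$\|u\|_2=\sup r^{-\mu}\|u\|_{W^{2,4}},\qquad \|f\|_0=\sup r^{2-\mu}\|f\|_{L^4}.$$
Note that $\|f\|_0\le C\sup|f|$.

### 2.2 The linear problem

The unknown is $w=(u,b,\lambda)$. It consists of a vector $b_e\in\mathbb R^3$ for each oriented edge, a vector $\lambda_v\in\mathbb R^3$ for each vertex, and a function $u\in W^{2,4}(S)$ such that
$$\text{the Fourier modes }0,\pm1\text{ of }u\text{ and of }\partial_tu\text{ vanish on every waist.}\tag{2.1}$$
Put $\|w\|=\|u\|_2+\max|b_e|+\max|\lambda_v|$. Deform each bead by
$$X_v(y)=y+\sum_{e\text{ leaving }v}\chi_e\,b_e+uN,\qquad y\in S_v,$$
where $\chi_e=\chi(r)$ on the neck of $e$ and $\chi_e=0$ elsewhere. If $e$ runs from $v$ to $v'$, then $X_v$ and $X_{v'}+d_e$ join to a $W^{2,4}$ map, where
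$$d_e=2\nu_e+b_e-b_{\bar e}.$$

Let $\mathcal L_F$ be the derivative at $w=0$ of
$$w\longmapsto\Big(\mathcal H(X_v)-\lambda_v\cdot N,\ \ \int_{S_v}uN\,dA\Big)_v ,$$
with the norm $\|\cdot\|_0+\max_v|\cdot|$ on the target. On $S_v$ its first component is
$$-\tfrac12L\Big(u+\sum\chi_e\,b_e\cdot N\Big)+\sum\chi_e\,b_e\cdot\nabla\mathcal H_S-\lambda_v\cdot N .$$
The terms containing $b$ vanish for $r\le\rho$.

**Lemma 1.** *There are $\tau_0,C>0$ such that $\mathcal L_F$ is invertible and $\|\mathcal L_F^{-1}\|\le C$ for every network with $\max\tau_e\le\tau_0$.*

*Proof.* The operator $L$ has index zero. Each unoriented edge adds six conditions (2.1) and six unknowns. Each vertex adds three equations and three unknowns. So $\mathcal L_F$ has index zero, and an a priori estimate suffices.

If the estimate fails, there is a sequence of networks with $\max\tau_e\to0$, and unknowns with $\|w\|=1$ and $\|\mathcal L_Fw\|\to0$.

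*Step 1: the beads.* Choose any vertex in each network. Along a subsequence its bead converges to $S^2$ minus finitely many points $\nu_e$, and $u,b_e,\lambda_v$ converge. In the limit $|u|\le Cr^\mu$, and $\varphi=u+\sum\chi_eb_e\cdot N$ is a bounded solution of
$$(\Delta+2)\varphi=-2\lambda_v\cdot N .$$
Its singularities are removable. Testing with $\lambda_v\cdot N$ gives $\lambda_v=0$. Hence $\varphi=q\cdot N$ for some $q\in\mathbb R^3$.

Near $\nu_e$ we have $u=(q-b_e)\cdot N=O(r^\mu)$. Since $\mu>1$, this forces $b_e=q$. Thus $u=(1-\sum\chi_e)\,q\cdot N$, and $\int uN=0$ gives $q=0$.

The vertices were arbitrary. So $b$ and $\lambda$ tend to zero uniformly, as does $u$ on $\{r\ge r_0\}$ for each $r_0>0$. In particular $\|Lu\|_0\to0$.

*Step 2: the necks.* Interior elliptic estimates now give $\sup r^{-\mu}|u|\ge c>0$. By Step 1 the supremum is attained at neck points $(t_0,\theta_0)$ where $r\to0$. Divide $u$ by the value of $r^\mu$ there and pass to a limit.

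If $|t_0|\to\infty$, we obtain, after translating $t$, a nonzero harmonic function on the cylinder bounded by $Ce^{\mu t}$ or by $Ce^{-\mu t}$. Fourier expansion excludes this, because $\mu\notin\mathbb Z$.

Otherwise we obtain a nonzero solution of
$$u_{tt}+u_{\theta\theta}+2\operatorname{sech}^2t\;u=0,\qquad |u|\le C\cosh^\mu t .$$
Its modes $0,\pm1$ vanish by (2.1). A mode of order $k\ge2$ is a combination of $e^{\pm kt}(k\mp\tanh t)$, and vanishes because $\mu<2$. This is a contradiction. ∎

### 2.3 Varying the network

Near a network $F^0$ use the coordinates $\xi_e=(F_e-F_e^0)/\tau_e^0$, with the maximum norm. For $|\xi|\le c$ we identify $S(F^0)$ with $S(F)$ by the identity off the necks, and by the following two maps on each half-neck.

1. Send the point $(r,\theta)$ to the point $\big(r+r\chi(r)(a_e/a_e^0-1),\theta\big)$ of the cap with parameter $\tau_e$ and axis $\nu_e^0$.
2. Rotate it about $\nu_e^0\times\nu_e$ through $\chi(r/2)$ times the angle from $\nu_e^0$ to $\nu_e$.

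This identification preserves $(t,\theta)$ on $r\le\rho/2$, so it preserves (2.1). It changes norms by bounded factors. Derivatives in $\xi$ are always taken after this identification.

**Lemma 2.** *For $|\xi|,\|w\|\le c$, the following functions of $(\xi,w)$ have uniformly bounded derivatives up to order three: $\mathcal H(X)-\mathcal H_S$ in the norm $\|\cdot\|_0$; the maps $X_v$ and $r^{-1}dX_v$ in the supremum norm over the charts; and $\int_{S_v}uN\,dA$.*

*Proof.* Mean curvature is a smooth map from $W^{2,4}$ immersions to $L^4$, because it is linear in second derivatives and $W^{2,4}\subset C^1$. This settles the region $r\ge\rho/2$.

In any other chart let $r_0$ be a value of $r$. Up to a rigid motion,
$$X/r_0=D_\tau/r_0+r_0^{\mu-1}(r_0^{-\mu}u)N,$$
and
$$r_0^{2-\mu}\big(\mathcal H(X)-1\big)=r_0^{1-\mu}\big(\mathcal H(X/r_0)-\mathcal H(D_\tau/r_0)\big).$$
The right side is a difference quotient, with step $r_0^{\mu-1}\le1$, of a map that is uniformly smooth by (N1). The other claims follow from the formula for $X/r_0$ and the bound $\int r^2\,dt\,d\theta\le C$ on each neck. ∎

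## 3. Necklaces with festoons

We now begin the proof of Theorem C. Take $\mu=2-\beta/(1+\beta)$. Constants depend only on $\Phi,U,\mathcal Z,\beta$.

We write $o(1)$ for a quantity tending to zero as $\delta\to0$, uniformly in all other data. We write $o_1(1)$ for a $C^1$ function of the variables under discussion that is $o(1)$ together with its first derivative. We use the contraction principle in the following form.

**(P)** Let $\mathcal G(\alpha,z)$ be a map of Banach spaces with zeros $\alpha^*(z)$. Suppose its first two derivatives are uniformly bounded within a fixed distance of these zeros, and $\partial_\alpha\mathcal G$ has a uniformly bounded inverse at them. Then an equation $\mathcal G+o_1(1)=0$ has exactly one solution within a fixed smaller distance of $\alpha^*(z)$. This solution is $\alpha^*(z)+o_1(1)$.

### 3.1 The festoon

Consider a chain of four links of length $2$ and total span $2D$, with a force $G$ on each of its three inner beads. It is in equilibrium when its tensions satisfy
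$$Q_m-Q_{m-1}+G=0\quad(m=1,2,3),\qquad \sum_{m=0}^3\hat Q_m=D. \tag{3.1}$$
If $|D|=2$ and $0\ne G\perp D$, a solution is
$$Q_m=\tfrac12k|G|D+(\tfrac32-m)G,\qquad\text{where}\quad \frac{k}{\sqrt{k^2+9/4}}+\frac{k}{\sqrt{k^2+1/4}}=1 .$$
Here $0<k<1/2$.

In general, (3.1) says that $Q_0$ is a critical point of the convex function $\sum_m|Q_0-mG|-D\cdot Q_0$. At our solution the Hessian $\sum|Q_m|^{-1}(I-\hat Q_m\otimes\hat Q_m)$ is positive definite. So the solution extends to a smooth nondegenerate solution $Q_m(D,G)$ on a neighbourhood of these pairs $(D,G)$.

Attach this festoon to the straight chain $\{(2j,0)\}_{j\in\mathbb Z}$ at $(\pm2,0)$. Put $\sigma=k/\sqrt{k^2+9/4}$, so that $1-1/\sqrt2<\sigma<1/3$. The three new centres are
$$\big(\pm2(1-\sigma),\ 2\sqrt{1-\sigma^2}\big),\qquad\big(0,\ 2\sqrt{1-\sigma^2}+2\sqrt{1-(1-\sigma)^2}\big).$$
The first two are at distance $\sqrt{8(1-\sigma)}>2.3$ from the origin and $4(1-\sigma)>2.6$ from each other. The third has height greater than $3$. Hence, also when the festoon is repeated with period $8$,
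$$\text{non-adjacent centres are more than }2.3\text{ apart.}\tag{3.2}$$
In particular, edges at a common vertex make angles greater than $\pi/3$.

### 3.2 The network

Put $\ell=2\pi/n=2/R$ and $s_i=i\ell$. Let $I=\{0,4,\dots,4(g-2)\}$, which is empty if $g=1$.

The graph $\Gamma_g$ contains the cycle $\mathbb Z/n$, with edges $e_i$ from $i$ to $i+1$. For each $i\in I$ it also contains a path $e_{i,0},\dots,e_{i,3}$ from $i$ to $i+2$, through new vertices $(i,1),(i,2),(i,3)$. Its first Betti number is $g$. Set $s_v=s_i$ when $v=i$ or $v=(i,m)$.

For a small fixed $c_0>0$ define
$$\mathcal Z_1=\mathcal Z,\qquad \mathcal Z_g=\{\zeta\in\mathcal Z:|(\Phi\circ x_\zeta)'(0)|\le c_0\}\quad(g\ge2).$$
Let $\mathcal U_g$ be the $c_0$-neighbourhood of $\mathcal Z_g$ in $W^{1,1}(\mathbb R/2\pi\mathbb Z;\mathbb R^6)$. For $z=(x,P)\in\mathcal U_g$ put
$$F^*_{e_i}=\tfrac23\varepsilon P(s_i),\qquad F^*_{e_{i,m}}=\tfrac23\varepsilon\ell\,Q_m\big(\hat P(s_i)+\hat P(s_{i+1}),\nabla\Phi(x(s_i))\big).$$

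All festoons are attached at parameters $s_i=O(\delta)$, where $\nabla\Phi$ is nearly orthogonal to the chain. We choose $c_0$ so small that $F^*(z)$ is a well-defined network and that (3.2) holds for the festoons with data $(2x_\zeta'(0),\nabla\Phi(x_\zeta(0)))$, $\zeta\in\mathcal Z_2$. The necks have size comparable to $\varepsilon$ on the cycle and to $\varepsilon/n$ on the festoons.

Consider networks $F$ with $|\xi|\le c$ in coordinates centred at $F^0=F^*(z_0)$, for some $z_0\in\mathcal U_g$. Consider deformations
$$w=\varepsilon^{2/3}\tilde w,\qquad\|\tilde w\|\le1 .$$
Place the bead of $v$ at $p_v+X_v$, where
$$p_i=Rx(s_i),\qquad p_{(i,m)}=p_i+\sum_{j<m}d_{e_{i,j}}.$$
At this stage adjacent beads need not fit together.

Close each boundary curve $C_e$ of the placed bead by the cone $C_e^\triangle$ with vertex $p_v+\nu_e+b_e$. Let $\Omega_v$ be the 3-chain bounded by the result. Write $N_X$ for its outward normal and $\mathbf c$ for the outward conormal of the bead. Define the flux, the force and the normalized energy by
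$$\widetilde F_e=\frac1{2\pi}\Big(\oint_{C_e}\mathbf c-2\int_{C_e^\triangle}HN_X\Big),\qquad G_v=\frac3{4\pi}\int_{\Omega_v}\nabla K(y/R)\,dy,$$
$$\operatorname{Area}(X_v)-2\int_{\Omega_v}H=\frac{4\pi}3-\frac{8\pi}3\,\varepsilon E_v .$$
Finally put
$$\mathcal P=\Big(\mathcal H(X_v)-H(p_v+X_v)-\lambda_v\cdot N,\ \int_{S_v}uN\,dA\Big)_v .$$

**Lemma 3.** *As functions of $(\tilde w,\xi,z)$,*
$$\varepsilon^{-2/3}\mathcal P=\mathcal L_F\tilde w+o_1(1),\qquad d_e=2\nu_e+o_1(1),\qquad \widetilde F_e=F_e+\tau_e^0\,o_1(1),$$
$$G_v=\nabla\Phi(x(s_v))+o_1(1),\qquad E_v=\Phi(x(s_v))+o_1(1).$$

*Proof.* All bounds in this proof include first derivatives.

On and inside a bead we have $y/R=x(s_v)+O(1/R)$, so $H-1=O(\varepsilon)$. By (N2), $\mathcal H_S-1=O(\varepsilon|\log\varepsilon|)$. By Lemma 2, the Taylor remainder in $w$ is $O(\varepsilon^{4/3})$. This proves the first formula. The second is immediate.

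For $u=0$ and $H=1$ the flux is $(a_e-a_e^2)\nu_e=F_e$. After translation and dilation by $1/\tau_e^0$, the neck near its waist is perturbed by $O(\|u\|_2)$ in $C^1$. This proves the third formula.

Integrals over $\Omega_v$ can be written as boundary integrals:
$$\int_{\Omega_v}f=\int_{\partial\Omega_v}\Big(\int_0^1f(p_v+t(y-p_v))\,t^2dt\Big)(y-p_v)\cdot N_X .$$
By Lemma 2, area and volume therefore have bounded derivatives up to order three in $(\xi,w)$. The volume is $4\pi/3+o(1)$, hence $4\pi/3+o_1(1)$ by interpolation in $\xi$, after decreasing $c$. The boundary formula now gives the expansion of $G_v$, and also
$$\int_{\Omega_v}K(y/R)\,dy=\frac{4\pi}3\Phi(x(s_v))+o_1(1).$$

It remains to show that $\mathcal A=\operatorname{Area}-2\operatorname{Vol}$ equals $4\pi/3+O(\varepsilon^{4/3})$. At $w=0$ we have $\mathcal A=4\pi/3+\sum_e\omega(\tau_e)$ for a function $\omega$ with $\omega(0+)=0$. When $\tau$ varies, the waist moves within its own plane and contributes no boundary term. The first variation formula and (N2) thus give $\tau\omega'(\tau)=O(\tau^2\log^2\tau)$. The term of $\mathcal A$ linear in $w$ is
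$$2\int_{S_v}(\mathcal H_S-1)\Big(u+\sum\chi_eb_e\cdot N\Big)+2\pi\sum_eF_e\cdot b_e=O(\varepsilon^{5/3}|\log\varepsilon|).$$
The remainder is $O(\varepsilon^{4/3})$. ∎

### 3.3 The local equations

Put $\widetilde Q_{i,m}=\widetilde F_{e_{i,m}}/(\frac23\varepsilon\ell)$. For given $z$ we impose the equations
$$\mathcal P=0,\qquad \widetilde F_{e_i}=\tfrac23\varepsilon P(s_i)\quad(i\in\mathbb Z/n),\tag{3.3}$$
and, for $i\in I$ and $m=1,2,3$,
$$\widetilde Q_{i,m}-\widetilde Q_{i,m-1}+G_{(i,m)}=0,\qquad \sum_{j=0}^3d_{e_{i,j}}=d_{e_i}+d_{e_{i+1}}.\tag{3.4}$$

**Lemma 4.** *For $z\in\mathcal U_g$, the system (3.3)–(3.4) has a unique solution $(\tilde w,F)$ near $(0,F^*(z))$. It is $C^1$ in $z$, and*
$$\tilde w=o_1(1),\qquad F_e=F_e^*(z)+\tau_e^0\,o_1(1).$$

*Proof.* By Lemma 3, the normalized system is an $o_1(1)$ perturbation of the following one:

- $\mathcal L_F\tilde w=0$;
- $F_{e_i}/(\frac23\varepsilon)=P(s_i)$;
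- (3.1) for the vectors $F_{e_{i,m}}/(\frac23\varepsilon\ell)$, with $D=\nu_{e_i}+\nu_{e_{i+1}}$ and $G=\nabla\Phi(x(s_i))$.

This system has the solution $(0,F^*(z))$. Its linearization in $(\tilde w,\xi)$ is block triangular, and is uniformly invertible by Lemma 1 and Section 3.1. Apply (P). The equations do not depend on the centre $z_0$ of the coordinates, so by uniqueness the solution does not either. ∎

From now on $d_e,G_v,E_v,\widetilde Q_{i,m}$ are functions of $z$ alone. The next lemma says that festoons have only a local effect. Superscripts indicate the graph.

**Lemma 5.** *For $g\ge2$ and $z\in\mathcal U_g$,*
$$\sum_{i\in\mathbb Z/n}\Big(|d^g_{e_i}-d^1_{e_i}|+|G_i^g-G_i^1|+|E_i^g-E_i^1|\Big)=o(1)\,g .$$

*Proof.* Each term is $o(1)$ by Lemmas 3 and 4. Let $\operatorname{dist}(i)$ be the distance in $\mathbb Z/n$ from $i$ to $\{0,\dots,4g\}$. It suffices to show that the terms with $\operatorname{dist}(i)\ge2$ sum to $o(1)$.

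For both graphs centre the coordinates at $F^*(z)$, and write $\alpha=(\tilde w,\xi)$. Then $\alpha^g$ and $\alpha^1$ are $o(1)$. Where $\operatorname{dist}\ge1$ the reference beads agree, and so do the equations (3.3). Each of these equations involves only the unknowns on one bead and its edges.

For $j\ge1$ let $\Delta_j$ be the norm of $\alpha^g-\alpha^1$ on the beads with $\operatorname{dist}\ge j$. Let $\mathcal B(\tilde w,\xi)=(\mathcal L_{F^*}\tilde w,\xi)$ on $\Gamma_1$. Subtracting the two systems shows that $\mathcal B(\alpha^g-\alpha^1)$ has norm $o(1)\Delta_j$ where $\operatorname{dist}\ge j+1$.

Choose a cutoff $\psi$ on the surface that is $0$ on beads with $\operatorname{dist}\le j+1$ and $1$ on beads with $\operatorname{dist}\ge j+M$. Take it constant on each neck, with first two derivatives $O(1/M)$. Multiply $u$ by $\psi$, multiply $b_e$ and $\xi_e$ by the value of $\psi$ on the neck of $e$, and multiply $\lambda_v$ by the mean of $\psi$ on $S_v$. This operation preserves (2.1), and its commutator with $\mathcal B$ is local and of size $O(1/M)$. Lemma 1, applied on $\Gamma_1$ to $\psi(\alpha^g-\alpha^1)$, gives
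$$\Delta_{j+M}\le C\big(M^{-1}+o(1)\big)\Delta_j\le\tfrac12\Delta_j$$
for a fixed large $M$. Hence $\sum_j\Delta_j=o(1)$. By Lemma 3, $d_{e_i},G_i,E_i$ are uniformly Lipschitz in the nearby unknowns, and the claim follows. ∎

## 4. Closing the necklace

For $i\in I$ put $J_i=\widetilde Q_{i,0}$ and $J_{i+2}=-\widetilde Q_{i,3}$. Put $J_i=0$ at all other vertices of the cycle. Define $\mathcal C_g:\mathcal U_g\to L^1$ by
$$\mathcal C_g(z)=\big(x'-\tfrac12d_{e_{i-1}},\ P'+G_i+J_i\big)\quad\text{on }(s_{i-1},s_i).$$

Replacing a function on each interval by its value at an endpoint makes an error of operator norm at most $\ell$ from $W^{1,1}$ to $L^1$. The step function $J$ and its derivative in $z$ are $O(g\ell)=O(\delta)$ in $L^1$. So Lemmas 3 and 4 give
$$\mathcal C_g=\mathcal C+o_1(1).\tag{4.1}$$

The linearization of $\mathcal C$ at $\zeta=(x,P)$ is
$$\mathcal C'(\zeta)(y,\Pi)=\Big(y'-\frac{\Pi-(\Pi\cdot x')x'}{|P|},\ \Pi'+D^2\Phi(x)y\Big).$$
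An element of its kernel is determined by $y$: if $y=0$, then $\Pi$ is constant and parallel to every $x'(s)$, so $\Pi=0$. Let $T_\zeta$ be the space of the $y$-components of $T_\zeta\mathcal Z$. We solve
$$\mathcal C_g(z)=(0,\eta),\qquad \eta\in T_\zeta,\qquad x-x_\zeta\perp T_\zeta\ \text{ in }L^2.\tag{4.2}$$

**Lemma 6.** *For $\zeta\in\mathcal Z_g$, (4.2) has a unique solution $(z_g(\zeta),\eta_g(\zeta))$ near $(\zeta,0)$. As a function of $\zeta$, it satisfies $z_g(\zeta)=\zeta+o_1(1)$.*

*Proof.* With $\mathcal C$ in place of $\mathcal C_g$, the linearization of (4.2) at $(\zeta,0)$ has index zero. Let $(y,\Pi,\eta)$ lie in its kernel, and choose $\Pi_\eta$ with $(\eta,\Pi_\eta)\in T_\zeta\mathcal Z$. Then
$$(\Pi\cdot\eta-\Pi_\eta\cdot y)'=|\eta|^2 .$$
Integrating gives $\eta=0$. Then $y\in T_\zeta$ and $y\perp T_\zeta$, so $(y,\Pi)=0$. The inverse is uniformly bounded because $\mathcal Z$ is compact. Apply (P) and (4.1), using local frames for $T_\zeta$. ∎

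The first component of (4.2) gives $p_{i+1}-p_i=d_{e_i}$, since $R\ell=2$. Together with (3.4), this shows that $p_{v'}-p_v=d_e$ for every edge $e$ from $v$ to $v'$. The beads therefore join to a closed connected $W^{2,4}$ immersed surface $\Sigma_\zeta$ of genus $g$.

**Lemma 7.** *$\Sigma_\zeta$ is embedded.*

*Proof.* *Non-adjacent beads.* We have $p_{i+1}-p_i=2x_\zeta'(s_i)+o(1)$. The curves $x_\zeta$ form a compact family of embedded curves. So $|p_i-p_j|$ is at least a fixed multiple of the distance from $i$ to $j$ in $\mathbb Z/n$. Over any bounded range of indices, the configuration of centres is within $o(1)$ of a straight one satisfying (3.2). Thus all non-adjacent centres are more than $2.2$ apart. Each bead lies within distance $1.1$ of its centre, so non-adjacent beads are disjoint.

*One bead.* Enlarge $S_v$ by the parts $|t|\le2$ of its necks. On the enlarged bead, intrinsic and Euclidean distances are uniformly comparable. Indeed, each of its ends consists of a graph of bounded slope over an annulus and a piece that, after scaling, converges to a compact part of a catenoid. The displacement $X_v(y)-y$ has intrinsic gradient $O(\|w\|)$. So $X_v$ is injective on the enlarged bead.

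*Adjacent beads.* It remains to compare points of two adjacent beads that lie outside the part $|t|\le2$ of their common neck $e$. Consider the plane through $p_v+\nu_e+b_e$ orthogonal to $\nu_e$. Since $\tau_e\ge c\varepsilon/n\ge c\varepsilon^{1+1/\beta}$, (N3) and our choice of $\mu$ give
$$f_{\tau_e}(r)\ge c\,\tau_e^{1-\mu/2}r^\mu\ge c\,\varepsilon^{1/2}r^\mu ,$$
whereas $|u|\le C\varepsilon^{2/3}r^\mu$. So for $r\le\rho$ the two sheets stay strictly on opposite sides of the plane. The remaining parts of the two beads lie on the same respective sides, at distance at least $c\rho^2$. ∎

## 5. The variational argument

On $\Sigma_\zeta$ we have $\mathcal H-H=\lambda_v\cdot N$, and $\widetilde F_{\bar e}=-\widetilde F_e$. Integrate $\Delta X=-2\mathcal HN_X$ over a bead, and apply the divergence theorem to $H$ on $\Omega_v$. This gives the exact balancing formula
$$\sum_{e\text{ leaving }v}\widetilde F_e+\tfrac23\varepsilon\ell\,G_v=-\frac1\pi\int_{S_v}(\lambda_v\cdot N)N_X\,dA_X=-\big(\tfrac43I+o(1)\big)\lambda_v .$$
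By (3.4), the left side vanishes at festoon vertices, so $\lambda_v=0$ there. At the vertex $i$ it equals $\frac23\varepsilon\int_{s_{i-1}}^{s_i}\eta$, by (3.3) and (4.2). Hence **$\Sigma_\zeta$ has mean curvature $H$ as soon as $\eta=0$.**

Let $\mathcal E=\operatorname{Area}(\Sigma_\zeta)-2\int_\Omega H$, where $\Omega$ is the enclosed region. Consider a variation whose velocity on bead $i$ is $R\big(y(s_i)+o(1)\|y\|\big)$, with $y\in T_\zeta$. By the first variation formula and the balancing formula,
$$\dot{\mathcal E}=-\frac{4\pi}3R\varepsilon\Big(\int_0^{2\pi}\eta\cdot y\,ds+o(1)\|\eta\|\,\|y\|\Big).\tag{5.1}$$
Here $\|\cdot\|$ is the $L^2$ norm, which on $T_\zeta$ is uniformly equivalent to the $C^1$ norm.

Varying $\zeta$ in the direction $y$ produces such a velocity. Indeed, $p_i=Rx(s_i)$ is controlled by Lemma 6, while $X_i$ has bounded derivative by Lemmas 2 and 4.

The cones cancel in pairs, so $\mathcal E$ is a constant minus $\frac{8\pi}3\varepsilon\,\mathbf E_g(z_g(\zeta))$, where
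$$\mathbf E_g(z)=\sum_{v\in\Gamma_g}E_v .$$
Taking $y=\eta$ in (5.1) shows that $\eta=0$ at every interior critical point of $\zeta\mapsto\mathbf E_g(z_g(\zeta))$. For $g=1$ such a point exists, because $\mathcal Z$ is a closed manifold. For $g\ge2$ we must keep away from the boundary of $\mathcal Z_g$.

**Lemma 8.** *For $g\ge2$ and $\zeta\in\mathcal Z_g$,*
$$\mathbf E_g(z_g(\zeta))=\mathbf E_1(z_1(\zeta))+3(g-1)\big(\Phi(x_\zeta(0))+o(1)\big).$$

*Proof.* Each festoon vertex has $E_v=\Phi(x_\zeta(0))+o(1)$. So Lemma 5 gives
$$\mathbf E_g(z_g)-\mathbf E_1(z_g)=3(g-1)\Phi(x_\zeta(0))+o(1)g,$$
$$\mathcal C_g(z_g)-\mathcal C_1(z_g)=(0,J)+o(1)g\ell\quad\text{in }L^1 .$$
It remains to prove that $\mathbf E_1(z_g)-\mathbf E_1(z_1)=o(1)g$.

Put $(y,\Pi)=z_g-z_1$. Subtracting the two equations (4.2) and using (4.1), we obtain $y\perp T_\zeta$ and
$$\mathcal C'(\zeta)(y,\Pi)-(0,\eta_g-\eta_1)=-(0,J)+o(1)\big(g\ell+\|(y,\Pi)\|_{W^{1,1}}\big).$$
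The invertibility proved in Lemma 6 gives $\|(y,\Pi)\|_{W^{1,1}}\le Cg\ell$. Now take the scalar product of the first component with $P_\zeta$ and integrate. The term containing $\Pi$ drops out, and we get
$$\int\nabla\Phi(x_\zeta)\cdot y=\int P_\zeta\cdot y'=o(1)g\ell .$$
By Lemmas 3 and 4, $\ell\,\mathbf E_1(z)=\int\Phi(x)\,ds+o_1(1)$. Therefore
$$\ell\big(\mathbf E_1(z_g)-\mathbf E_1(z_1)\big)=\int\nabla\Phi(x_\zeta)\cdot y+o(1)g\ell=o(1)g\ell .\qquad∎$$

**End of the proof of Theorem C.** Let $g\ge2$, and let $\zeta$ minimize $\mathbf E_g(z_g(\cdot))$ on the nonempty compact set $\mathcal Z_g$. Put $\varphi=\Phi\circ x_\zeta$, and choose $s_j$ within $\ell$ of a minimum point of $\varphi$. The shifted catenary $\zeta(\cdot+s_j)$ belongs to $\mathcal Z_g$.

For $\Gamma_1$ this shift only relabels the beads, by uniqueness in Lemmas 4 and 6. So it does not change $\mathbf E_1(z_1(\cdot))$. Minimality and Lemma 8 give
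$$\varphi(0)\le\min\varphi+o(1).$$
Since $\varphi''$ is bounded, $\varphi'(0)=o(1)$. Thus $\zeta$ is interior to $\mathcal Z_g$, and $\eta=0$.

By elliptic regularity $\Sigma_\zeta$ is of class $C^3$, and it is smooth if $H$ is. ∎

**Supplement.** *Suppose that $g=1$, that $U,\Phi,K$ are rotation invariant, and that $\mathcal Z$ is one $SO(3)$-orbit. Then $\|K-\Phi\|_{C^1}\le\delta$ suffices.*

*Proof.* Second derivatives of $K$ were used only to differentiate $G_v$, which does not enter Lemma 4 when $g=1$. The map $\mathcal C_1-\mathcal C$ is still continuous, compact and $o(1)$. For a fixed $\zeta$, Schauder's theorem and the invertibility in Lemma 6 give a solution of (4.2) with $z=\zeta+o(1)$. Lemma 7 applies to it.

Now $T_\zeta=\{q\times x_\zeta:q\in\mathbb R^3\}$, and $\mathcal E$ is rotation invariant. Applying (5.1) to rigid rotations gives $\eta=0$. ∎

## 6. Proofs of Theorems A and B

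### 6.1 Theorem A(i)

By scaling assume $H_\infty=1$. Let $U=\{\frac12<|x|<2\}$ and $\Phi=-|x|^{-\gamma}/\gamma$. The unit circle $x=e_r(s)$, $P=e_\theta(s)$ solves (1.1). Let $\mathcal Z$ be its $SO(3)$-orbit.

In the frame $(e_r,e_\theta,e_3)$ the linearized equations are
$$y_1'-y_2=\Pi_1,\qquad y_2'+y_1=0,\qquad y_3'=\Pi_3,$$
$$\Pi_1'-\Pi_2=(\gamma+1)y_1,\qquad \Pi_2'+\Pi_1=-y_2,\qquad\Pi_3'=-y_3 .$$
They give $\Pi_2=-y_1+\text{const}$, and hence $y_1''+(1-\gamma)y_1=\text{const}$. They also give $\int y_1=0$. Since $1-\gamma<1$, Fourier expansion yields $y_1=0$. Then $y_2$ is constant and $y_3''+y_3=0$. These solutions are the infinitesimal rotations, so $\mathcal Z$ is regular.

Apply Theorem C with $\varepsilon=\gamma A_0R^{-\gamma}$ and $\beta=\gamma/2$. If $c(\gamma)$ is small, its hypotheses hold for all large $n$. The resulting surfaces have area comparable to $n$. The last sentence of Theorem A follows from the Supplement.

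### 6.2 Theorem A(ii)

Let $\Phi=-A(x/|x|)/|x|$. The quantity $|P|+\Phi$ is conserved by (1.1). Solutions on which it vanishes are the geodesics of
$$\Phi^2dx^2=A^2(dt^2+g_{S^2}),\qquad t=\log|x|,$$
parametrized by Euclidean arclength. Each sphere $t=\text{const}$ is the fixed set of an isometric reflection. Place the given geodesic on the sphere where its Euclidean length is $2\pi$. This gives a simple closed catenary, and $\nabla\Phi\ne0$ along it.

Let $(y,\Pi)$ be a periodic solution of the linearized equation. By homogeneity, every solution of (1.1) satisfies
$$(x\cdot P)'=|P|+\Phi .$$
So the variation of the conserved quantity is zero, and the variation of $x\cdot P$ is constant. The latter equals $|P|(x\cdot y)'$, so periodicity forces $x\cdot y$ to be constant.

It also follows that the normal part of $y$ is a periodic Jacobi field of $\Phi^2dx^2$. Its component tangent to the sphere is a Jacobi field of $A^2g_{S^2}$, and vanishes by nondegeneracy. Hence $y=kx+\sigma(s)x'$ with $k$ constant. The equation $y'\cdot x'=0$ gives $k+\sigma'=0$. So $k=0$ and $\sigma$ is constant.

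The shifts of the catenary thus form a regular family. Apply Theorem C on a shell $U$ containing it, with $\varepsilon=1/R$ and $\beta=1/2$.

Finally we check that the hypothesis in (ii) is open and dense. It is open by the implicit function theorem. Every smooth metric on $S^2$ has a simple closed geodesic (Lusternik–Schnirelmann; see [10]). Multiply $A$ by $1+k\psi$, where $\psi$ is smooth and equals the squared distance to this geodesic near it. The curve remains a geodesic, and the Gauss curvature along it changes by $-2k$. It is therefore nondegenerate for small $k\ne0$. ∎

### 6.3 Theorem B

**Lemma 9.** *Let $\Phi=\frac12\sum\kappa_jx_j^2$, with $\kappa_1\ge\kappa_2\ge\kappa_3$, $\kappa_2>0$ and $\kappa_3\ne0$. Then $\Phi$ has a regular family in a large ball.*

*Proof.* *Existence.* In the plane $x_3=0$, (1.1) becomes
$$P_j''=-\kappa_jP_j/|P|,\qquad x_j=-P_j'/\kappa_j\qquad(j=1,2).$$
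Start from $P(0)=(1,0)$ and $P'(0)=(0,b)$, with $b>0$. Stop at the first time $s_b$ at which $P_1$ or $P_2'$ vanishes. Until then both $P_j$ are strictly concave, $P_1$ decreases and $P_2$ increases. So $s_b<\infty$, $P\ne0$ on $[0,s_b]$, and either zero is transversal. Hence the disjoint sets
$$B_1=\{b:P_2'(s_b)>0\},\qquad B_2=\{b:P_1(s_b)>0\}$$
are open. We show that neither is all of $(0,\infty)$.

Suppose $b\in B_2$. Then $s_b\ge s_*:=b/\kappa_2$. By concavity, $P_1\ge\frac12$ on $[0,s_*/2]$ and $-P_1'(s_*/2)\le2/s_*$. Since $|P|\le1+bs$, integrating the equation for $P_1$ gives
$$\frac{\kappa_1}{2b}\log\Big(1+\frac{b^2}{2\kappa_2}\Big)\le\frac{2\kappa_2}{b}.$$
This fails for large $b$.

Suppose $b\in B_1$. Then $s_b\ge\sqrt{2/\kappa_1}$. Put $m=P_2(s_b)\le bs_b$. By concavity $P_2'(s_b/2)\le2m/s_b$. On $[s_b/2,s_b]$ we have $P_2\ge m/2$ and $|P|\le m+\kappa_1s_b(s_b-s)$. Integrating the equation for $P_2$ over this interval gives
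$$\log\Big(1+\frac{\kappa_1s_b^2}{2m}\Big)\le\frac{4\kappa_1}{\kappa_2}.$$
This fails for small $b$.

By connectedness, some $b$ has $P_1(s_b)=P_2'(s_b)=0$. Reflections extend this arc to a periodic solution along which $x'=\hat P$ turns monotonically, exactly once. So $x$ is a simple convex curve, symmetric in both axes, and $\nabla\Phi(x)=-P'\ne0$. A rescaling $P\mapsto k^2P(s/k)$ makes the period $2\pi$.

*Nondegeneracy.* Put $T=|P|$. Then $-(Tx_j')'=\kappa_jx_j$ for $j=1,2$. The functions $x_1,x_2$ are orthogonal and have exactly two zeros each. By the oscillation theorem for periodic Sturm–Liouville problems, eigenfunctions with two zeros belong to the first two positive eigenvalues, and the next eigenvalue is strictly larger. So the spectrum of $y\mapsto-(Ty')'$ begins
$$0<\kappa_2\le\kappa_1<\cdots,$$
with eigenfunctions $1,x_2,x_1$.

The linearized system splits into a planar part and a vertical part. A planar solution satisfies $\int y=0$, $y'\cdot x'=0$, and
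$$\int T|y'|^2=\int\Pi\cdot y'=\int(\kappa_1y_1^2+\kappa_2y_2^2).$$
Suppose also that $\int y_1x_2=0$. Then $\int Ty_j'^2\ge\kappa_j\int y_j^2$ for $j=1,2$, so equality holds in both. Thus $y_1=k_1x_1$ and $y_2=k_2x_2+k_3x_1$ for constants $k_j$. Since $x'$ takes every direction in the plane, $y'\cdot x'=0$ forces $k_1=k_2=k_3=0$. The planar kernel therefore has dimension at most one, and is spanned by the shift $x'$.

A vertical solution satisfies $-(Ty_3')'=\kappa_3y_3$. So $y_3$ is a combination of those $x_j$, $j\le2$, for which $\kappa_j=\kappa_3$. These solutions come from rotations preserving $\Phi$.

The orbit of our catenary under shifts and such rotations is thus a regular family. ∎

To prove Theorem B, take $x_0=0$, let $\Phi(x)=\frac12D^2h(0)[x,x]$, and let $\beta=1/2$. Put $\sigma=R/\Lambda$ and
$$K(x)=\frac{h(\sigma x)-h(0)}{\sigma^2}.$$
Then $K\to\Phi$ in $C^2(U)$ as $\sigma\to0$.

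For $h+\Lambda$ we may assume $h(0)=0$. Dilating space by $\Lambda$ turns the prescribed function into $H$ with $H(Rx)=1+(\sigma^2/\Lambda)K(x)$. Apply Theorem C with $n=\lfloor\sigma_0\Lambda\rfloor$, for a small fixed $\sigma_0>0$.

For $\Lambda h$ we may assume $h(0)=1$. The same dilation gives $H(Rx)=1+\sigma^2K(x)$. Apply Theorem C with $n=\lfloor\Lambda^{2/3}\rfloor$. ∎

### 6.4 The sign and index conditions are needed

Suppose $H\in C^1$ is even in one Cartesian coordinate and nonincreasing in its absolute value. Apply Alexandrov's reflection method [1] to an $H$-surface, moving planes in from both sides. Until a plane reaches the origin, reflected points move to places where $H$ is no smaller, so the maximum principle applies. Consequently the enclosed region is symmetric in a plane orthogonal to that coordinate axis. It also meets each line parallel to the axis in an interval or not at all.

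If $H$ is radial and nonincreasing, this holds in all directions, so every $H$-surface is a round sphere. Thus, for every $\epsilon,\gamma>0$, the function $1+\epsilon(1+|x|^2)^{-\gamma/2}$ admits only round spheres. By Theorem A, the function $1-\epsilon(1+|x|^2)^{-\gamma/2}$ admits infinitely many embedded surfaces of each positive genus.

If $H=\text{const}+\sum\kappa_jx_j^2$ with $\kappa_2,\kappa_3<0$, the argument applies to $x_2$ and $x_3$. The enclosed region then deformation retracts onto an interval, so every $H$-surface has genus zero. Hence Theorem B fails for index $2$ and $3$.

For $\gamma\neq1$ and $A$ far from constant, Theorem C reduces the conclusion of Theorem A to finding a regular family for $-A(x/|x|)|x|^{-\gamma}$. We do not settle that question here.
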